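\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Removing the last zero-circle of a near-symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a near-symplectic form on a closed four-manifold can be deformed, through self-dual harmonic forms for smooth metrics, to a form which vanishes at a single point. If the manifold is simply connected and the initial form has a zero-circle, the deformation can be confined to a ball. More generally, every non-empty closed subset of an embedded orientable surface is the zero-set of a self-dual harmonic form, in any class of positive square that vanishes on the closed surfaces contained in the subset.
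\end{abstract}
\maketitle

\section{Statement of results}

We study how small, and how irregular, the zero-set of a closed self-dual two-form can be made. Throughout, $X$ is a closed, connected, oriented four-manifold, and all forms and metrics are $C^\infty$.

\begin{Defn}
A two-form $\omega$ on an oriented four-manifold is \emph{self-dual harmonic} if it is closed and is self-dual for some metric. It is \emph{near-symplectic} \cite{ADK} if, moreover, it is transverse to zero as a section of $\Lambda^+$. We write $Z_\omega$ for its zero-set.
\end{Defn}

The zero-set of a near-symplectic form on $X$ is a union of circles. Perutz \cite{Per} calls a path of closed forms $\omega_t$ a \emph{near-symplectic cobordism} if, at each point $(t,x)$,
\begin{equation}\label{cob}
(\omega_t\wedge\omega_t)(x)>0,\quad\text{or else}\quad \omega_t(x)=0\ \text{ and }\ \operatorname{rank}\nabla\omega_\bullet(t,x)=3,
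\end{equation}
the gradient being taken on $[0,1]\times X$. His main theorem \cite[Theorem 1.4]{Per} says that a cobordism supported in a ball can change the number $n\geq1$ of circles to $n+1$ or, if $n\geq 2$, to $n-1$. The statement goes back to Luttinger and Simpson \cite{LS}; a version without the cobordism was proved by Taubes \cite{Tau}. The last circle cannot in general be removed, since $X$ need not be symplectic (cf.\ \cite[Remark 1.9]{Per}). We show that it can always be replaced by a point, and indeed by a set of a very general kind.

\begin{Defn}
An \emph{evolution} is a smooth path $\{\omega_t\}_{t\in[0,1]}$ of closed forms, self-dual for a smooth path of metrics $\{g_t\}_{t\in[0,1]}$, which satisfies (\ref{cob}) for all $t<1$.
\end{Defn}

By a \emph{one-handlebody} we mean a regular neighbourhood of a finite connected graph.

\begin{Thm}\label{main}
Let $\omega_0$ be a near-symplectic form on $X$. Let $S\subset X$ be a compact, orientable, embedded surface, possibly disconnected or with boundary, and let $C$ be a non-empty closed subset of $S$.
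\begin{enumerate}
\item There is an evolution from $\omega_0$ to a cohomologous form $\omega_1$ with $Z_{\omega_1}=C$ if and only if $[\omega_0]$ vanishes on each closed component of $S$ contained in $C$.
\item Suppose that $C$ lies in the interior of an embedded ball which does not contain $Z_{\omega_0}$. Then there is such an evolution which is constant outside a one-handlebody. If $X$ is simply connected, there is one which is constant outside a ball.
\end{enumerate}
\end{Thm}

Taking $C$ to be a point supplies the step from one circle to none.

\begin{Cor}\label{point}
Let $\omega_0$ be near-symplectic with $n\geq1$ zero-circles, and let $p\in X$. There is a path $\{\omega_t\}_{t\in[0,1]}$ of self-dual harmonic forms with $Z_{\omega_1}=\{p\}$ which is a near-symplectic cobordism except at the single point $(1,p)$. If $X$ is simply connected, it can be taken constant outside a ball.
\end{Cor}

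The form $\omega_1$ comes from the following existence theorem.

\begin{Thm}\label{exist}
Let $C\subset S$ be as in Theorem \ref{main}. Let $a\in H^2(X;\R)$ satisfy $a^2>0$ and vanish on each closed component of $S$ contained in $C$. Then there is a metric for which the harmonic representative of $a$ is self-dual and has zero-set exactly $C$. If $C$ is finite, the metric can be taken Euclidean near $C$, and the form polynomial there.
\end{Thm}

Thus every $X$ with $b_2^+>0$ has a self-dual harmonic form with exactly one zero. One may also prescribe any non-empty link, null-homologous or not, or a Cantor set in a disc, or a closed orientable surface on which $a$ vanishes. Sets of dimension greater than two are excluded by a theorem of B\"ar \cite{Bar}.

The global part of the proof of Theorem \ref{exist} follows Gay and Kirby \cite{GK}, who built near-symplectic forms in integral classes from a neighbourhood of a surface, enlarged so as to have overtwisted concave boundary. We fill the rest of the manifold using a theorem of Eliashberg and Murphy \cite{EM}, who also studied symplectic forms with one conical singularity. Those methods give no smooth metric at the singularity. For that we need the local models of Section \ref{local}, which build on the forms of Luttinger--Simpson and Perutz and on examples of Peralta-Salas and Slobodeanu \cite{PS}. In Section \ref{moser} we isotope the resulting form until it agrees with $\omega_0$ near a two-skeleton of $X$. In Section \ref{evol} we join the two forms by a path whose square is almost non-negative, and correct this path by Hodge theory.

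\begin{Rk}
The exceptional point in Corollary \ref{point} cannot be avoided. If (\ref{cob}) held at $(1,p)$, then $\nabla\omega_1(p)$ would have rank at least two. Two components of $\omega_1$ would then cut out a disc through $p$, and the third would have constant sign on the punctured disc. So $\omega_1/|\omega_1|$ would omit a value near $p$, and $X$ would be almost complex. This fails for $\C P^2\#\C P^2$.

Nor can a ball always be used when $\pi_1(X)\neq1$, since a zero-circle which is not null-homotopic lies in no ball.
\end{Rk}

\begin{Rk}
In contrast with \cite{Per}, we do not control the topology of the surface swept out by the zeros for $t<1$. We also leave open the case of non-orientable $S$.
\end{Rk}

\section{Local self-dual geometry}\label{local}

Fix a metric. Conformal structures then correspond to bundle maps $m\colon\Lambda^+\to\Lambda^-$ of operator norm less than one, and $\omega$ is self-dual for $m$ exactly when $m(\omega^+)=\omega^-$. This condition is convex in $m$, so local solutions can be patched. Where $\omega\wedge\omega>0$, one solution is
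\begin{equation}\label{beltrami}
m=\omega^-\,\langle\omega^+,\cdot\,\rangle/|\omega^+|^2 .
\end{equation}

On $\C^2$, let $\kappa=\frac{\ii}{2}(dz\wedge d\bar z+dw\wedge d\bar w)$. For $h$ real and $G$ complex, write $(h,G)$ for the self-dual form $h\kappa+\imag(G\,dz\wedge dw)$. It is closed if and only if
\begin{equation}\label{closed}
G_{\bar z}=-h_w,\qquad G_{\bar w}=h_z .
\end{equation}
Let $R$ be the Euler vector field of $\C^2$, and $R_w$ that of the $w$-plane. If the coefficients of a closed two-form $\theta$ are homogeneous of degree $k$, then $\iota(R)\theta/(k+2)$ is a primitive for it.

A form of positive square on a punctured ball has a \emph{Hopf invariant}, that of its self-dual part $(h,G)\colon S^3\to(\R\times\C)\setminus\{0\}$. We normalise it as the linking number of the cycles
\[ L_\pm=\{G=0,\ \pm h>0\}, \]
oriented and weighted as zero-sets of $G$.

\begin{Defn}
A \emph{block} is a compact, connected, oriented four-manifold $N$ with a one-form $\lambda$ such that $d\lambda$ is self-dual harmonic and $\lambda|_{\partial N}$ is a positive contact form.
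\end{Defn}

\subsection{Isolated zeros}

\begin{Lem}\label{isolated}
For each $\ell\in\Z$ there is a closed, self-dual, polynomial form on $\C^2$ with an isolated zero of Hopf invariant $\ell$ at the origin, and a primitive for it which makes all small balls about the origin into blocks.
\end{Lem}

\begin{proof}
Let $\nu_n=(h_n,G_n)$, where
\begin{align*}
h_n&=\sum_j(-1)^j\tbinom nj^2|z|^{2(n-j)}|w|^{2j},\\
G_n&=\bar z\bar w\sum_j(-1)^j\tbinom nj\tbinom n{j+1}|z|^{2(n-1-j)}|w|^{2j}.
\end{align*}
These forms satisfy (\ref{closed}) because $(n-j)\binom nj=(j+1)\binom n{j+1}$; they correspond to the torus-invariant curl eigenfields of \cite{PS}. On the unit sphere, $\nu_n$ equals $\kappa$ along $\{w=0\}$ and $(-1)^n\kappa$ along $\{z=0\}$.

If $\ell\geq1$, put $\theta=(0,z^\ell w)$ and take $n$ odd. If $\ell\leq0$, put $q=2-\ell$, take $n$ even, and put
\[ \theta=(h,G)=\Big(2\real(z^q\bar w^2),\ \tfrac q3z^{q-1}\bar w^3-\tfrac2{q+1}\bar z^{q+1}w\Big). \]
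Both forms are closed. In the second case, with $M=z^q\bar w^2$, we have
\begin{equation}\label{zwG}
zwG=\tfrac q3|w|^2M-\tfrac2{q+1}|z|^2\bar M .
\end{equation}
Hence the zeros of $G$ on the unit sphere, away from the axes, form two torus links $T_\pm$, on which $M$ is real of sign $\pm$ and $h=2M\neq0$. In either case $\theta$ vanishes only on the axes, and $|h|=o(|G|)$ as one approaches them on the sphere.

Let $k$ be the degree of $\theta$, and take $2n>k$. Our form is $\theta+\nu_n$, with its radial primitive. On a small sphere it rescales to $\theta+\epsilon\nu_n$ on the unit sphere, with $\epsilon>0$ small. For self-dual forms one has $(\iota(R)\phi\wedge\psi)|_{S^3}=\frac12\langle\phi,\psi\rangle\vol$. So the form is non-zero on the sphere, and its primitive is contact, provided that
\[ \Big\langle\frac{\theta}{k+2}+\frac{\epsilon\nu_n}{2n+2},\ \theta+\epsilon\nu_n\Big\rangle>0 . \]
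Near the axes this holds for all $\epsilon>0$, since $\nu_n\ne0$ and $\langle\theta,\nu_n\rangle=o(|\theta|)$ there. Elsewhere it holds for small $\epsilon$.

To compute the Hopf invariant we may replace $\nu_n$ by $h_n\kappa$, by a linear homotopy. In the first case $L_+=\{w=0\}$ and $L_-=\ell\{z=0\}$, with linking number $\ell$. In the second,
\[ L_+=(q-1)\{z=0\}+\{w=0\}+T_+,\qquad L_-=T_- . \]
By (\ref{zwG}), $G$ is, off the axes, a nowhere-zero multiple of $(su-1)(su+1)$, where $u=M/|M|$ and $s>0$ increases with $|w|$. For $c>0$, the conjugate of $z^q\mp cw^2$ is a nowhere-zero multiple of $s'u\mp1$, where $s'=c|w|^2/|z|^q$ also increases with $|w|$. Thus, for a suitable $c$, $T_\pm$ is the link of $z^q=\pm cw^2$ with its orientation reversed. The linking number is $-2(q-1)-q+2q=\ell$.
\end{proof}

\subsection{Cones}

A \emph{cone} will mean a closed, homogeneous, polynomial form $(h,G)$ with the following properties. Its zero-set is a finite union of complex lines, one of which is $\{w=0\}$. When any one of these lines is moved to $\{w=0\}$ by $\mathrm{SU}(2)$,
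\[ h=O(|w|^2),\qquad G=c(z)w+O(|w|^2),\qquad c(z)\neq0\text{ for }z\neq0 . \]
The zero-set of $G$ is also a finite union of complex lines. Finally, each zero-line of the form is given a sign, that of $\{w=0\}$ being positive.

Adding a small multiple of $\pm\kappa$ along the lines, according to their signs, gives a nowhere-zero form on $S^3$. Its cycles $L_+$ and $L_-$ are sums of Hopf circles; denote their total weights by $A+1$ and $B$. The Hopf invariant is $(A+1)B$, and the function $c$ belonging to the line $\{w=0\}$ has winding number $A+B$.

\begin{Lem}\label{cones}
The triples $(A,B,AB)$ arising from cones generate $\Z^3$ as a semigroup.
\end{Lem}

\begin{proof}
Taking $h=0$, and $G$ a product of pairwise independent complex linear forms, gives all $A,B\geq0$. Next take
\[ h=(|z|^2-|w|^2)\imag(\bar z^2w^2),\qquad G=\tfrac14(\bar wh_z-\bar zh_w). \]
Since $h$ is harmonic of bidegree $(3,3)$, (\ref{closed}) follows from Euler's identity. On $S^3$, $h$ is a multiple of the pullback of $x_1x_2x_3$ by the Hopf map, and $G$ vanishes exactly over the critical points of this function on $S^2$. There are four maxima and four minima, at which $h\neq0$ and $G$ has weight $-1$. There are also six saddles. At these $h=0$ and the Hessian is non-zero and trace-free, so $(h,G)$ has the required shape and $G$ has weight $+1$. Giving $j$ of the saddles the negative sign, $0\leq j\leq5$, we get $(A,B)=(1-j,j-4)$.

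We have therefore obtained $(1,0,0)$, $(-3,0,0)$, $(0,1,0)$, $(0,-3,0)$, $(1,1,1)$ and $(1,-4,-4)$, and these suffice.
\end{proof}

\subsection{Geometry near a surface}

\begin{Prop}\label{surface}
Let $S\subset X$ be a compact, connected, oriented surface, and $C$ an infinite compact subset of its interior. Let $\ell\in\Z$. If $S$ is closed, suppose that $C=S$, and let $k$ be an integer with $k\equiv S\cdot S\pmod2$. Then a tubular neighbourhood $N$ of $S$ is a block $(N,\lambda)$ such that
\begin{enumerate}
\item the zero-set of $d\lambda$ is $C$;
\item the germ of $d\lambda$ along $\partial N$ extends to a form of positive square on the complement of finitely many points of $N$, whose Hopf invariants add up to $\ell$, and for which $\langle c_1,[S]\rangle=k$ if $S$ is closed.
\end{enumerate}
\end{Prop}

\begin{proof}
{\bf 1.} By Lemma \ref{cones} we can choose finitely many cones $\theta_j$, of degrees $k_j$, with $\sum(A_j+1)B_j=\ell$ and, if $S$ is closed,
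\begin{equation}\label{sums}
\sum(A_j+B_j)=-e(S)-2S\cdot S,\qquad e(S)+S\cdot S\pm2\sum B_j=k .
\end{equation}
Here $e$ is the Euler characteristic, and the sign is a universal one arising in Step 5. Choose distinct points $p_j\in C$.

Give $S$ a metric for which each $p_j$ is the centre of a large Euclidean disc $\Delta_j$, and for which $\partial S$ has a flat product collar with coordinate $z=x+\ii y$, $x\leq0$. The discs and the collar are to be disjoint. Regard the normal bundle $\mathcal N$ as a hermitian line bundle, trivialised over the $\Delta_j$, with fibre coordinate $w$. There is a section $\gamma$ of the complex line bundle $T^*S\otimes\mathcal N^{-2}$ which equals $c_j(z)\,dz$ on $\Delta_j$ and has no zeros other than the $p_j$. For closed $S$ this uses (\ref{sums}). Over the collar we can assume that $\gamma=dz$, for a unitary coordinate $w$ defined up to sign. Choose a unitary connection compatible with these coordinates, and interpret $dw$ covariantly. The total space of $\mathcal N$ becomes almost hermitian, with fundamental form $\kappa$. Put
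\[ \lambda_0=-\tfrac12\imag(w^2\gamma),\qquad\text{so that}\qquad d\lambda_0=\imag(w\,\gamma\wedge dw)+O(|w|^2). \]

Over $\Delta_j$, put $\lambda_j=\iota(R)\theta_j/(k_j+2)$. The Poincar\'e lemma along the fibres gives $\lambda_j=\lambda_0+dH_j+\tau_j$, with $H_j=O(|w|^2)$ and $\tau_j=O(|w|^3)$ homogeneous and polynomial. Let $\chi(z)$ be a cutoff function supported in $\Delta_j$ and equal to $1$ for $|z|\leq2$. Since $\Delta_j$ is as large as we like, we can make $|z||d\chi|$ as small as we like. Define $\lambda'$ to be
\[ \lambda_0+d(\chi H_j)+\chi\tau_j=(1-\chi)\lambda_0+\chi\lambda_j+H_j\,d\chi \]
over $\Delta_j$, to be $\lambda_0+\frac12d(b(x)\imag w^2)$ over the collar, and to be $\lambda_0$ elsewhere. Here $b$ is $C^1$-small, is a positive constant near $x=0$, and vanishes near the inner end of the collar. Then $\omega'=d\lambda'$ equals $d\lambda_0+O(|w|^2)$, and equals $\theta_j$ over $\{|z|\leq2\}$.

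{\bf 2.} Let $V$ be the Liouville field of $\lambda'$. We claim that, for small $r$, it points out of the tube $\{|w|\leq r\}$ over the complement of the discs $\{|z|<\frac12\}$. By rescaling $w$, it is enough to check this for the part of $\lambda'$ which is quadratic in $(w,dw)$. Over $\Delta_j$ that part has Liouville field
\[ \tfrac12(1-\chi)R_w+\chi R/(k_j+2)+Y, \]
where $Y$ comes from $H_j\,d\chi$, and homogeneity gives $Y(\log|w|)=O(|z||d\chi|)$. Over the collar the field is $\frac12R_w+b\,\partial_x+O(|b'||w|)$, and elsewhere it is $\frac12R_w$. This proves the claim.

Let $N$ be the union of the tube $\{|w|\le r\}$ and the unit balls about the $p_j$. The field $V$ is outwardly transverse to every face, including the one over $\partial S$, so we can round the corners keeping it transverse. We identify $N$ with a tubular neighbourhood of $S$ in $X$. The form $\omega'$ is symplectic on $N$ except along $S$ and along the discs cut out by the other zero-lines of the cones. We refer to $S$ and these discs as \emph{sheets}. Thus $\lambda'|_{\partial N}$ is contact except along the boundaries of the sheets.

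{\bf 3.} We remove the unwanted zeros by a perturbation like that of \cite[Section 4.1]{Per}. On each sheet we choose a one-form $\beta$, and write $d\beta=f\kappa$ there. On a disc of sign $\pm$, moved to $\{w=0\}$, take $\beta=\pm e^{-1/|z|}d\arg z$. If $S$ is closed, take $\beta=0$ on $S$. Otherwise choose $f\geq0$ on $S$ which vanishes exactly on $C$, and to infinite order. Since $\int_S f\kappa>0$, there is a primitive $\beta$ which is positive along $\partial S$ and vanishes to infinite order at the $p_j$.

Let $\mu$ be the sum over the sheets of the forms $\beta+\frac12f\imag(\bar w\,dw)$, cut off outside thin neighbourhoods of the sheets. Near $p_j$ we take the cutoff functions homogeneous of degree zero, with disjoint supports in the punctured ball. Then $\mu$ is smooth, it vanishes to infinite order at each $p_j$, and $d\mu=f\kappa$ at the points of each sheet. Put $\lambda=\lambda'+\epsilon\mu$ and $\omega=d\lambda$, with $\epsilon>0$ small.

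Let $\Pi$ be the projection to $\kappa^\perp\subset\Lambda^+$. Both $\Pi\omega$ and $\omega^-$ vanish on each sheet, so nearby
\[ \Pi\omega=M_1w,\qquad\omega^-=M_2w, \]
with $M_1$ and $M_2$ smooth real-linear maps. Away from the $p_j$, if $r$ and $\epsilon$ are small, $M_1$ is invertible and $M_2=O(|w|+\epsilon)$. In a thin conical neighbourhood of a sheet at $p_j$, $M_1$ is an invertible homogeneous matrix plus $\epsilon$ times a term vanishing to infinite order at $p_j$, and $M_2$ is $\epsilon$ times such a term. Hence, near the sheets, $\omega$ is self-dual for $m=M_2M_1^{-1}\Pi$. It can vanish there only where $w=0$, and at such points $\omega=\epsilon f\kappa$.

On the rest of $N$, $\omega$ has positive square and we use (\ref{beltrami}); note that there $|\theta_j|$ is bounded below by a multiple of the $k_j$th power of the distance to $p_j$. All these maps $m$ vanish to infinite order at $p_j$, together with their derivatives. So if we patch them by a partition of unity which is homogeneous near $p_j$, the result extends smoothly over $p_j$. Thus $\omega$ is self-dual harmonic, with zero-set $C$.

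{\bf 4.} We check that $\lambda|_{\partial N}$ is contact near a boundary circle of a sheet; elsewhere this is clear for small $\epsilon$. Near the circle $V$ is smooth, transverse to $\partial N$ and tangent to the sheet. So on $\partial N$ we have $\lambda'\wedge\omega'\geq c|w|^2\vol$ with $c>0$, and
\[ \lambda'=O(|w|)\,dw+O(|w|)\,d\bar w+O(|w|^2),\qquad dz\wedge d\bar z=O(|w|). \]
It follows that $\lambda'\wedge d\mu$ and $\mu\wedge\omega'$ are both $O(|w|^2)$. On the circle, $\mu\wedge d\mu=f\beta\wedge\frac\ii2dw\wedge d\bar w>0$. Hence $\lambda\wedge d\lambda>0$ for small $\epsilon$.

{\bf 5.} Add to $\omega$ a small non-negative multiple of $\kappa$, supported in a thin neighbourhood of $S$ (conical at the $p_j$), away from $\partial N$, and positive on $C\setminus\{p_j\}$. The result has positive square except at the $p_j$, where its Hopf invariants are $(A_j+1)B_j$. Along $S\setminus\{p_j\}$ it is a positive multiple of $\kappa$.

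If $S$ is closed, replace a small disc about $p_j$ by a disc with the same boundary in a small three-sphere. On the new disc the form has degree $\pm B_j$ relative to $\kappa$, since $B_j$ is the linking number of $\{w=0\}$ with $L_-$. For $\kappa$ itself, $\langle c_1,[S]\rangle=e(S)+S\cdot S$, and each unit of degree changes this by $2$. So (\ref{sums}) gives $\langle c_1,[S]\rangle=k$.
\end{proof}

\section{Proof of Theorem \ref{exist}}

We use two theorems from contact topology.

\begin{Thm}[{Eliashberg--Murphy \cite[Theorem 1.1]{EM}}]\label{EM}
Let $W$ be a connected four-dimensional cobordism between non-empty contact manifolds $(\partial_\pm W,\xi_\pm)$, each of which has an overtwisted component. Suppose that the symplectisation forms near $\partial_\pm W$ extend to a non-degenerate two-form on $W$. Then $W$ has a Liouville form inducing $\xi_\pm$, whose Liouville field points in along $\partial_-W$ and out along $\partial_+W$.
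\end{Thm}

\begin{Thm}[Colin--Giroux--Honda \cite{CGH}]\label{CGH}
On a closed three-manifold, only finitely many homotopy classes of plane fields contain tight contact structures.
\end{Thm}

Recall that two Liouville forms can be glued along contactomorphic convex and concave boundaries. One multiplies the form on the convex side by a small constant and inserts a piece of the symplectisation.

\subsection{A concave neighbourhood}

The idea of spending a handle of a surface to obtain an overtwisted boundary is due to Gay and Kirby \cite{GK}. We need a version with real weights. A \emph{trivial handle} is the result of a connected sum with an unknotted torus in a small ball.

\begin{Lem}\label{concave}
Let $\Sigma_1,\dots,\Sigma_m\subset X$ be closed, connected, oriented surfaces meeting transversely and positively, without triple points, and with $\Sigma_i\cdot\Sigma_j>0$ for all $i$ and $j$. Suppose that $\Sigma_1$ has a trivial handle, and let $a_1,\dots,a_m>0$. Then a regular neighbourhood $E$ of the union of $D=\bigcup\Sigma_i$ and a compressing disc for the handle has a symplectic form $\omega_E$ such that
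\begin{enumerate}
\item each $\Sigma_i$ is symplectic;
\item $\omega_E$ has a primitive $\lambda$ on $E\setminus D$ with $d\lambda=\omega_E-\sum a_i[\Sigma_i]$ as currents on $E$;
\item $\partial E$ is concave for $\lambda$, and overtwisted.
\end{enumerate}
\end{Lem}

\begin{proof}
{\bf 1.} Identify a neighbourhood of $D$ with a plumbing of holomorphic disc bundles. The line bundle $\mathcal O(\Sigma_i)$, with its canonical section $s_i$, has positive degree on every component of the nodal curve $D$. It therefore has a metric of positive curvature near $D$, by the following standard argument. Take sections of a power of it which embed $D$ in projective space, and extend them smoothly off $D$, holomorphically near the nodes. They define a metric whose curvature is positive on each $T\Sigma_j$ and positive-definite at the nodes. Now multiply this metric by $\exp(-t|s_1\cdots s_m|^2)$ with $t$ large.

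Put $\varphi=-\sum a_i\log|s_i|^2$ and $\lambda=d^c\varphi$, where $dd^c=\frac{\ii}{2\pi}\partial\bar\partial$. Then $d\lambda$ extends to a K\"ahler form near $D$, and (2) is the Poincar\'e--Lelong formula. Near $D$, $\varphi$ decreases along the local radial vector fields. So for large $c$, $E_0=\{\varphi\geq c\}$ is a regular neighbourhood of $D$ with concave boundary $Y$.

{\bf 2.} The trivial handle is a punctured torus $T\subset\R^3\times\{0\}$ in a chart $\R^4$. A non-separating curve $\delta\subset T$ bounds a compressing disc in $\R^3\times\{0\}$. Trivialise the normal bundle of $T$ by its normal in $\R^3$ and the last basis vector $e_4$. The part of $Y$ over $T$ becomes $T\times S^1$. The curve $\delta\times\{0\}$ bounds a disc in the closure of $X\setminus E_0$, and its framing by the circle fibres extends over that disc, being given by $e_4$.

As $c\to\infty$, the contact form on $T\times S^1$ converges to $\alpha-\frac{a_1}{2\pi}d\vartheta$, where $d\alpha$ is an area form on $T$. Since $\delta$ is non-separating, an isotopy of $\delta$ in $T$ can give $\int_\delta\alpha$ either sign. For large $c$, the intermediate value theorem then gives a curve isotopic to $\delta$ with a closed Legendrian lift $K$ of winding number zero in $\vartheta$. The contact framing of $K$ is the fibre framing, and so equals the disc framing.

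Push $K$ off itself along the fibres, and stabilise the push-off once to get $K'$. Adding to $E_0$ a neighbourhood of the disc bounded by $K'$ changes $Y$ by a surgery with coefficient $+1$ relative to the contact framing. Let $Y'$ be the result of contact $(+1)$-surgery on $K'$. It is overtwisted, since $K$ bounds a disc in $Y'$ whose framing is the contact framing. Contact $(+1)$-surgery is undone by Legendrian surgery on the dual knot \cite{DG}, so the added handle is a Weinstein cobordism \cite{Wei} from $Y'$ to $Y$. Gluing it to $E_0$ gives $E$.
\end{proof}

Since $[\delta]$ is primitive in $H_1(E_0;\Z)$, the restriction $H^2(E;\Z)\to H^2(D;\Z)=\Z^m$ is injective. A $\spinc$-structure on $E$ is therefore determined by the numbers $\langle c_1,[\Sigma_i]\rangle$.

\subsection{Assembling the form}

\begin{proof}[Proof of Theorem \ref{exist}]
{\bf 1.} Enlarge $S$ slightly so that $C$ lies in its interior, and orient it. From each closed component not contained in $C$, remove a small disc disjoint from $C$. Replace each component which meets $C$ in a finite set by that set. We are left with disjoint points and surfaces $S_1,\dots,S_r$. Let $N=\bigsqcup N_j$ be a regular neighbourhood of them. Then $X\setminus N$ is connected and $a|_N=0$.

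The kernel of $H^2(X;\R)\to H^2(N;\R)$ is spanned by the duals of surfaces in $X\setminus N$. Surrounding $a$ by a small rational simplex in this kernel, we can write $a=\sum a_ib_i$, where $a_i>0$, all the products $b_i\cdot b_j$ are positive, and $b_i$ is dual to a connected surface $\Sigma_i\subset X\setminus N$. Put the $\Sigma_i$ in general position, and cancel their negative intersection points against positive ones by adding tubes.

{\bf 2.} Choose a $\spinc$-structure $\mathfrak s_0$ on $X$ whose first Chern class is torsion on $\partial N_1$. This is automatic unless $S_1$ is a closed surface with $S_1\cdot S_1=0$ whose class is not torsion. In that case $[S_1]$ is, modulo torsion, a multiple of a primitive class of square zero. Every characteristic class is even on this primitive class, so some characteristic class vanishes on it, and this suffices.

Let $b=\sum b_i$, and let $\mathfrak s_n$ be the twist of $\mathfrak s_0$ by $-nb$. Its restriction to $N$ is independent of $n$. The Euler number of its positive spinor bundle $\mathbb S^+$,
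\[ e_n=\tfrac14\big(c_1(\mathfrak s_n)^2-2e(X)-3\sigma(X)\big), \]
tends to infinity with $n$. For large $n$ we can add trivial handles to each $\Sigma_i$, at least one, so that $e(\Sigma_i)+b_i^2=c_1(\mathfrak s_n)\cdot b_i$. Lemma \ref{concave} then gives $E\subset X\setminus N$, and $\omega_E$ induces $\mathfrak s_n|_E$.

{\bf 3.} Up to homotopy, a form of positive square is the same as a $\spinc$-structure with a nowhere-zero positive spinor \cite{KM}. The form is the image of the spinor under the Hopf map. So its Hopf invariant at a puncture is, up to a universal sign, the local degree of the spinor.

Use Lemma \ref{isolated} and Proposition \ref{surface} to make each $N_j$ a block with zero-set $C\cap S_j$. For a closed surface $S_j$ take $k=\langle c_1(\mathfrak s_n),[S_j]\rangle$, so that the induced $\spinc$-structure is in all cases $\mathfrak s_n|_{N_j}$. Choose $\ell$ so that the local degrees add up to $e_n$ in $N_1$, and to zero in the other blocks. Let $W$ be the closure of $X\setminus(N\cup E)$. It is connected, so the only obstruction to extending the spinor over it without zeros is $e_n$ minus the sum of the local degrees. This vanishes. Hence the symplectic form near $\partial W$ extends to a non-degenerate form on $W$.

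{\bf 4.} Because $c_1$ is torsion on $\partial N_1$, the relative Euler number of $\mathbb S^+$ over $N_1$ depends only on the homotopy class of the contact plane field on $\partial N_1$ (see \cite[Section 5.1]{Per}). This Euler number is $e_n$. By Theorem \ref{CGH}, $\partial N_1$ is overtwisted for large $n$.

Apply Theorem \ref{EM} with $\partial_-W=\partial N$ and $\partial_+W=\partial E$, and glue the three pieces. We obtain a closed form $\omega$ on $X$ which is symplectic outside $N$, and is a constant multiple of the model on each block. It is therefore self-dual harmonic, with zero-set $C$. The primitive in Lemma \ref{concave}(2) now extends over $X\setminus D$, so $[\omega]=\sum a_ib_i=a$. If $C$ is finite, every block comes from Lemma \ref{isolated}, which gives the last assertion.
\end{proof}

\section{Moser arguments along a two-skeleton}\label{moser}

\begin{Prop}\label{match}
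Let $\omega_0$ be near-symplectic, and let $B\subset X$ be an embedded closed ball which does not contain $Z_{\omega_0}$. Let $\omega_1$ be a closed form, cohomologous to $\omega_0$, with positive square outside $\operatorname{int}B$. Then there are a diffeomorphism $\phi$, isotopic to the identity relative to $B$, and a one-handlebody $H$, such that $\phi^*\omega_1$ and $\omega_0$ are equal and symplectic near $X\setminus\operatorname{int}H$.
\end{Prop}

We first need a lemma about two-forms on a disc. They are allowed to vanish and to change sign.

\begin{Lem}\label{disc}
Let $\sigma_0$ and $\sigma_1$ be two-forms on $D^2$ which agree near the boundary and have the same integral. There are arbitrarily $C^0$-small one-forms $\beta_0,\beta_1$, and an isotopy $\psi_t$ starting at the identity, all supported in the interior, such that $\psi_1^*(\sigma_1+d\beta_1)=\sigma_0+d\beta_0$.
\end{Lem}

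\begin{proof}
Write $\sigma_1-\sigma_0=d\gamma$ with $\gamma$ compactly supported. Let $\rho$ be a cutoff function, supported in the interior, which equals $1$ on an open disc $U\supset\operatorname{supp}\gamma$. Choose a $\Z^2$-periodic one-form $b$ on $\R^2$ with $db=dx\wedge dy$ outside the discs of radius $1/8$ about the lattice points. Let $b_n$ be $n^{-2}$ times its pullback by multiplication by $n$; it is $O(1/n)$.

For each $q\in n^{-1}\Z^2$, take the radial primitive of $d\gamma$ centred at $q$, and cut it off between the radii $1/4n$ and $1/2n$. The sum $\gamma_n$ of these forms is $O(1/n)$, and $d\gamma_n$ is bounded independently of $n$. Put $\beta_0=M\rho b_n$ and $\beta_1=\beta_0-\gamma_n$. The path
\[ \sigma_0+d\beta_0+t\,d(\gamma-\gamma_n),\qquad t\in[0,1], \]
ends at $\sigma_1+d\beta_1$. Let $U_n$ be the complement in $U$ of the closed discs of radius $1/8n$ about the points $q$. For a large constant $M$, independent of $n$, the path is positive on $U_n$. For large $n$, the form $d(\gamma-\gamma_n)$ has compact support in one component of $U_n$, and its integral is zero. Moser's argument in that component gives $\psi_t$.
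\end{proof}

\begin{proof}[Proof of Proposition \ref{match}]
Triangulate $X$ so that the two-skeleton $P$ misses $B$ and $Z_{\omega_0}$, and let $\Gamma$ be the one-skeleton. We shall move both $\omega_1$ and $P$ by isotopies supported away from $B$.

{\bf 1.} Make $\omega_1=\omega_0$ near the vertices, by Darboux's theorem, and write $\omega_1-\omega_0=d\beta$. Pulling back $\omega_1$ by an isotopy supported near the midpoint of an edge $e$ changes $\int_e\beta$ by the symplectic area swept out by $e$. This can be any real number, as one sees by coiling $e$. So we may assume that $\int_e\beta=0$ for every edge.

There is an automorphism of $TX|_e$ which fixes the tangent vector, is the identity near the ends, and pulls $\omega_1$ back to $\omega_0$. Indeed, the stabiliser of a vector in $\mathrm{Sp}(4,\R)$ retracts onto the connected group $\mathrm U(1)$. As $\pi_1\mathrm U(1)$ surjects onto $\pi_1\mathrm{SO}(3)$, we can choose the automorphism to be induced by an isotopy fixing $e$. Moser's argument, again fixing $e$, then makes the forms agree near $e$. Now $\omega_1=\omega_0$ near $\Gamma$, and the two forms have the same integral over every disc bounded by edges.

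{\bf 2.} Over a two-cell $D$ the two forms give sections of the sphere bundle of $\Lambda^+$. They agree near $\partial D$, and so differ by an integer degree. On a small sphere linking $Z_{\omega_0}$ at a point outside $B$, the form $\omega_0$ has degree $\pm1$ and $\omega_1$ has degree $0$. Tubing $D$ to this sphere, with either orientation, is an isotopy of $P$ which pushes a finger across $Z_{\omega_0}$. After finitely many such moves the forms are homotopic over each two-cell, relative to its boundary. Choose compatible almost complex structures $J_0,J_1$ near $P$, equal near $\Gamma$.

{\bf 3.} Let $D'\subset\operatorname{int}D$ be a smooth closed disc so large that the two structures agree near the closure of $D\setminus D'$. We may assume that it has no complex points on its boundary. The obstructions to deforming its tangent planes to totally real ones, relative to the boundary, are two integers: the algebraic numbers of positively and of negatively oriented complex points. By Step 2 they are the same for $J_0$ and $J_1$. Small isotopies of $D\setminus D'$ create as many non-degenerate complex points as we wish, of either orientation and either sign. Enlarging $D'$ to contain a suitable selection of them, we make both obstructions vanish.

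We now use Gromov's $h$-principle for totally real embeddings in an almost complex manifold (\cite[2.4.5]{Gro}, \cite[19.4]{EMi}). It says that a surface whose tangent planes can be deformed to totally real ones can itself be made totally real by a $C^0$-small isotopy, relative to a closed set near which the deformation is constant. So $D'$ is isotopic, relative to a neighbourhood of its boundary, to a $J_i$-totally real disc $D_i$, for $i=0,1$.

{\bf 4.} A totally real plane in $\C^2$ has a canonical Lagrangian complement: if $u$ is the unitary part of the matrix of an orthonormal basis, take $\ii u\R^2$. By Moser's argument, a neighbourhood of $D_i$ in $(X,\omega_i)$ is therefore isomorphic to a neighbourhood of the zero-section in
\[ (T^*D',\ d\lambda_{\mathrm{can}}+\pi^*\sigma_i),\qquad\sigma_i=\omega_i|_{D_i}. \]
The two isomorphisms can be taken equal near $\partial D'$. By Step 1, Lemma \ref{disc} applies to $\sigma_0$ and $\sigma_1$. Take the $\beta_i$ so small that their graphs $D_i'$ lie in these neighbourhoods. Translation by $-\beta_0$, followed by the cotangent lift of $\psi_1$ and translation by $\beta_1$, is a symplectomorphism from a neighbourhood of $D_0'$ in $(X,\omega_0)$ to one of $D_1'$ in $(X,\omega_1)$. It is the identity near the boundary.

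Its restriction to $D_0'$ is isotopic to the inclusion, and $\pi_2\mathrm{GL}^+(2,\R)=0$. By isotopy extension and uniqueness of tubular neighbourhoods, its germ along $D_0'$ is realised by an ambient isotopy supported away from $B$ and from the rest of $P$. Pull back $\omega_1$ by this isotopy, and replace $D'$ by $D_0'$ in $P$.

When this has been done for every two-cell, the forms agree near $P$. The complement of a thin regular neighbourhood of $P$ is a regular neighbourhood of the dual one-skeleton, and we take it to be $H$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{evol}

\begin{Prop}\label{path}
Let $H\subset X$ be a compact connected domain with smooth, non-empty boundary, such that $H^2(X;\R)\to H^2(\partial H;\R)$ is zero. Let $\omega_0$ be near-symplectic with $Z_{\omega_0}\subset\operatorname{int}H$, and let $\omega_1=\omega_0+d\beta$ be self-dual harmonic, with $\beta$ supported in $\operatorname{int}H$. Then there is an evolution from $\omega_0$ to $\omega_1$ which is constant outside $H$.
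\end{Prop}

Let $H'$ be the connected open set obtained by removing from $H$ a closed collar disjoint from $Z_{\omega_0}$ and from $\operatorname{supp}\beta$. Call a form $F$ \emph{admissible} if $F-\omega_0$ has a primitive with compact support in $H'$. Write $\vol_-(F)$ for the integral of $|F\wedge F|$ over the region where $F\wedge F<0$. For admissible $F$ we have $\int_{H'}F\wedge F>0$, so the positive region in $H'$ has volume at least $\vol_-(F)$.

\subsection{Cancelling negative volume}

\begin{Lem}\label{cancel}
For every $\epsilon>0$ there is a smooth path $F_t$ of admissible forms from $\omega_0$ to $\omega_1$ with $\vol_-(F_t)<\epsilon$ for all $t$.
\end{Lem}

\begin{proof}
{\bf 1.} Let $F$ be admissible. Let $B_+,B_-\subset H'$ be Darboux balls for $F$ of the same radius $r_0$ and volume $v$, on which $F\wedge F$ is positive and negative respectively. Let $\mathcal F$ be a compact set of admissible forms which equal $F$ on $B_\pm$, and let $\delta>0$. We claim that there is a path of one-forms $\beta_s$, compactly supported in $H'$ and with $\beta_0=0$, such that for all $F'\in\mathcal F$ and $s\in[0,1]$,
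\begin{equation}\label{gain}
\begin{aligned}
\vol_-(F'+d\beta_s)&\leq\vol_-(F')+\delta,\\
\vol_-(F'+d\beta_1)&\leq\vol_-(F')-\tfrac12v+\delta .
\end{aligned}
\end{equation}
The support will consist of the balls and an arbitrarily thin neighbourhood of an arc joining them.

On each ball $F=d(r^2\alpha)$, with $\alpha$ the standard contact form on $S^3$. First deform $r^2$ linearly to a non-decreasing function $\rho(r)$ which vanishes for $r\leq r_0/2$, equals a constant $\rho_0$ near $3r_0/4$, and equals $r^2$ near $r_0$. This does not change $\vol_-$. We can choose $\rho_0$, a three-ball $\Delta\subset S^3$, and a cutoff function $\chi$ supported in its interior, so that $\rho_0^2\int\chi^2\alpha\wedge d\alpha\geq v/2$.

Consider the two sectors $[r_0/4,3r_0/4]\times\Delta\subset B_\pm$. The symplectic orientation agrees with that of $X$ on one ball and not on the other. So the inner faces of the sectors can be joined to form an embedded tube $I\times\Delta$. We let the tube taper inside the regions $r<r_0/4$, and follow a thin neighbourhood of an arc in between. Extend $\rho$ by zero over the middle part of the tube, and add $d\big(s\chi(\rho_0-\rho)\alpha\big)$ to the form.

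On the sectors the result is $d(\rho_s\alpha)$, where $\rho_s=(1-s\chi)\rho+s\chi\rho_0$. Its square is $\partial_r(\rho_s^2)\,dr\wedge\alpha\wedge d\alpha$. The sign is unchanged, and the volume of each sector has dropped by $s^2\rho_0^2\int\chi^2\alpha\wedge d\alpha$. On the middle part, the added form is pulled back from $\Delta$ and so has square zero. The cross term vanishes where $r\leq r_0/2$. Elsewhere, if the tube has width $\tau$, the added form is $O(\tau^{-2})$ on a set of measure $O(\tau^3)$, so the cross term is $O(\tau)$ in $L^1$. This proves the claim.

{\bf 2.} Let $F_t$ be an admissible path from $\omega_0$ to $\omega_1$, for instance the linear one, and suppose that $M=\max\vol_-(F_t)>0$. It is enough to find another such path with maximum at most $(1-\frac1{300})M$.

By a \emph{system} for $F$ we mean the simultaneous application of Step 1 to finitely many disjoint pairs of balls, with disjoint supports, where the negative balls have total volume between $M/100$ and $M/50$. We take the errors $\delta$ negligible compared with $M$. The balls can be found in any open subset of $H'$ in which the positive and the negative region both have volume at least $M/4$: pack Darboux charts with small equal balls on a cubic lattice, which has density greater than $1/4$.

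For each $t_0$ with $\vol_-(F_{t_0})\geq M/2$, choose a system for $F_{t_0}$. By continuity, the same one-forms satisfy (\ref{gain}) for $F_t$ when $t$ is near $t_0$, with $v\geq M/100$ and a slightly larger error. Their support carries less than $M/10$ of $\int|F_t\wedge F_t|$. We can thus divide $[0,1]$ into intervals on each of which either $\vol_-(F_t)<M/2$, and we do nothing, or we add the final term $d\beta_1$ of one fixed system. The first and last intervals are of the former kind.

It remains to pass from one system to the next at a division point $t$. If $\vol_-(F_t)<M/2$, switch off the old system and then switch on the new one. Otherwise, choose a third system for $F_t$ whose balls avoid the supports of the other two, taking $\mathcal F$ to consist of all the forms $F_t+d\beta_s$ produced by those two. Switch on the third system, switch off the old, switch on the new, and switch off the third. At every moment one system is fully on, so $\vol_-$ is at most $M-M/200$ up to negligible errors. After reparametrisation the path is smooth.
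\end{proof}

\subsection{Hodge theory}

\begin{proof}[Proof of Proposition \ref{path}]
{\bf 1.} Take $F_t$ from Lemma \ref{cancel}. Choose a path of metrics $g_t'$, constant outside $H'$, such that $\omega_i$ is self-dual for $g_i'$, $i=0,1$. Write $F_t=g_t'(A\,\cdot,\cdot)$, and for small $\delta>0$ put
\[ g_t=g_t'\big((A^*A+\delta^2)^{1/2}\,\cdot,\cdot\big). \]
Wherever $F_t$ is $g_t'$-self-dual, $g_t$ is conformal to $g_t'$. At any point we can write $F_t=a\,e^{12}+b\,e^{34}$ in an oriented $g_t'$-orthonormal frame, and then
\[ |F_t^-|^2_{g_t}\vol_{g_t}\leq\Big(\sqrt{(a^2+\delta^2)(b^2+\delta^2)}-ab\Big)\vol_{g_t'} . \]
As $\delta\to0$ the integral of the right-hand side tends to $\vol_-(F_t)$, uniformly in $t$. So we may assume that $\|F_t^-\|_{L^2}^2<\epsilon$.

Let $\tilde F_t$ be the $L^2$-projection of $F_t$ to the $g_t$-self-dual harmonic forms. It depends smoothly on $t$, and equals $F_t$ at $t=0,1$. The self-dual and anti-self-dual parts of an exact form have equal norms, so $\|\tilde F_t-F_t\|^2_{L^2}\leq2\|F_t^-\|^2_{L^2}<2\epsilon$.

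{\bf 2.} We achieve transversality by the method of Honda \cite{Hon} and LeBrun \cite{Leb}. Fix a ball $U\subset X\setminus H$. For an anti-self-dual form $\sigma$ supported in $U$, with harmonic part $\sigma_h$, put
\[ \eta_t(\sigma)=\sigma_h+2dd^*\mathcal G\sigma, \]
where $\mathcal G$ is the Green operator of $g_t$. This form is closed and has anti-self-dual part $\sigma$, so it is self-dual on $H$.

We claim that $\sigma\mapsto\eta_t(\sigma)(x)$ maps onto $\Lambda^+_x$ for each $x\in H$. Suppose that $v\in\Lambda^+_x$ is orthogonal to the image. Then $\psi=(dd^*\mathcal G(v\delta_x))^-$ vanishes on $U$. Since $\Delta\psi=0$ away from $x$, unique continuation \cite{Aro} gives $\psi=0$ on $X\setminus\{x\}$. But the leading singularity of $\psi$ at $x$ is a non-zero multiple of the Euclidean expression $(dd^*(r^{-2}v))^-$. For $v=\kappa$ this is a non-zero multiple of $\partial\bar\partial(r^{-2})\neq0$, and every non-zero $v$ is a multiple of $\kappa$ in suitable coordinates. Hence $v=0$.

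By Sard's theorem and a Baire argument, there is an arbitrarily small smooth path $\sigma_t$, with $\sigma_0=\sigma_1=0$, such that $\hat F_t=\tilde F_t+\eta_t(\sigma_t)$ is transverse to zero in $\Lambda^+$ over $(0,1)\times H$. It is also transverse at $t=0$, since $\omega_0$ is near-symplectic.

{\bf 3.} On the collar $H\setminus H'$, the form $\hat F_t-\omega_0$ is closed, and self-dual for a conformal structure which is independent of $t$ and $\epsilon$. Its $L^2$-norm is $O(\epsilon^{1/2})$, so by interior estimates it is $C^2$-small on a smaller collar. It is exact there, by the hypothesis on $\partial H$. Choose $C^1$-small primitives which depend smoothly on $t$ and vanish at $t=0,1$, and cut them off. For small $\epsilon$ this gives closed forms $\omega_t$ which equal $\hat F_t$ on $H'$, equal $\omega_0$ outside $H$, and are symplectic in the region where they differ from both. Patching $g_t$ with (\ref{beltrami}) gives a smooth path of metrics for which they are self-dual.
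\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition in (1) is necessary, because $\omega_1$ has integral zero over a surface on which it vanishes. If it holds, Theorem \ref{exist} gives a self-dual harmonic form $\omega_1$, cohomologous to $\omega_0$, with zero-set $C$. After an isotopy supported near a point outside $C\cup Z_{\omega_0}$, the two forms agree near a small ball, by Darboux's theorem. Proposition \ref{path}, with $H$ the complement of the interior of that ball, proves (1).

In the situation of (2), the cohomological condition is automatic. By Proposition \ref{match} we may assume that $\omega_1$ and $\omega_0$ are equal and symplectic near $X\setminus\operatorname{int}H$, for a one-handlebody $H$; the zero-set of $\omega_1$ is still $C$. Since $H^2(H;\R)$ and $H^2(H,\partial H;\R)$ both vanish, Proposition \ref{path} gives an evolution which is constant outside $H$. Finally, homotopic embeddings of a graph in a four-manifold are isotopic. So if $X$ is simply connected, $H$ is contained in an embedded ball.
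\end{proof}

\end{document}
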